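\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[portrait,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}
\newcommand{\mvgs}{\bm{\sigma}}
\newcommand{\wt}{\widetilde}
\newcommand{\norms}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title[$\ell^{p}$ Curie--Weiss model: a short proof]{Curie--Weiss Model under $\ell^{p}$ constraint via the Classical Hubbard--Stratonovich Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey and Kim proved that, for $p\ge 2$, the Curie--Weiss model on the $\ell^p$ sphere has a phase transition at an explicit inverse temperature $\gb_c(p)$. We give a short, self-contained proof of their theorem, including the Gaussian limit below $\gb_c(p)$, the quartic limit at $\gb_c(p)$, the spontaneous magnetization above it, and the formula for the free energy. We replace the squared $\ell^p$ norm in the Hamiltonian by a tangent line. Jensen's inequality shows that this changes the law of the spins by a bounded factor, and one Gaussian integral turns the new model into a one-parameter mixture of product measures. All three regimes then follow from Laplace's method on the real line. No generalized transform, special function asymptotics, large deviation principle or local limit theorem is needed.
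\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The Model}\label{ssec:model}

Throughout, $p\in[2,\infty)$ is fixed. For $\bm x\in\dR^n$ put $\norms{\bm x}_{n,p}:=(\frac1n\sum_i|x_i|^p)^{1/p}$, and let $S_{n,p}:=\{\mvgs\in\dR^n:\norms{\mvgs}_{n,p}=1\}$. Following Dey and Kim~\cite{DK24}, we study the probability measure
\[
d\mu_{n,\gb,p}(\mvgs):=\cZ_{n,p}(\gb)^{-1}e^{\gb H_n(\mvgs)}\,d_{n,p}\mvgs,
\qquad H_n(\mvgs):=\frac1n\sum_{i<j}\gs_i\gs_j,
\]
on $S_{n,p}$. Here $\gb>0$, the partition function $\cZ_{n,p}(\gb)$ is the normalizing constant, and $d_{n,p}\mvgs$ is the uniform (cone) probability measure, recalled in Section~\ref{ssec:simp}. With
\[
m=m(\mvgs):=\frac1n\sum_{i=1}^n\gs_i,\qquad q=q(\mvgs):=\frac1n\sum_{i=1}^n\gs_i^2,
\]
we have $H_n=nm^2/2-q/2$, and $m^2\le q\le 1$ because $p\ge2$. We call $m$ the magnetization.

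\subsection{Motivation}\label{ssec:motiv}

In the classical Curie--Weiss model, a Gaussian integral decouples the spins and leaves a Laplace integral in one variable. The $\ell^p$ constraint obstructs this argument when $p>2$. Dey and Kim overcome the obstruction with an exact identity, their generalized Hubbard--Stratonovich transform. It involves an auxiliary random variable, which they construct from an additive process and whose tail they obtain from the asymptotics of M--Wright functions. The result is a Laplace integral in two variables, and at the critical point its leading exponent is maximal along a whole curve. The low temperature phase is treated with the help of large deviations.

Our purpose is to show that the classical one-variable argument suffices. Limit theorems for $m$ do not require an exact identity. They only require an identity up to a bounded factor which, for $\gb\le\gb_c(p)$, is asymptotically constant.

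\subsection{Simplification}\label{ssec:simp}

For $k>0$, let $Z_k$ have density $\rho_k(x):=c_ke^{-|x|^k/k}$ on $\dR$. Since $|Z_p|^p/p$ has the Gamma law of shape $1/p$, we have $\E|Z_p|^j=p^{j/p}\Gamma((j+1)/p)/\Gamma(1/p)$. In particular $\E|Z_p|^p=1$. Define
\begin{gather*}
\psi_p(t):=\log\E e^{tZ_p},\qquad
\gb_c=\gb_c(p):=\frac1{\E Z_p^2}=\frac{\Gamma(1/p)}{p^{2/p}\,\Gamma(3/p)},\\
\kappa_p:=3-\frac{\E Z_p^4}{(\E Z_p^2)^2}=3-\frac{\Gamma(5/p)\Gamma(1/p)}{\Gamma(3/p)^2}.
\end{gather*}
Let $\bm X=(X_1,\dots,X_n)$ have i.i.d.\ coordinates with density $\rho_p$, and write
\begin{equation}\label{eq:polar}
\bm X=R\,\mvgs,\qquad R:=\norms{\bm X}_{n,p}.
\end{equation}
The density of $\bm X$ is a function of $R$ alone. By polar coordinates, $R$ and $\mvgs$ are therefore independent and $\mvgs$ has law $d_{n,p}\mvgs$; see~\cite{SZ90}. The variable $nR^p/p$ has the Gamma law of shape $n/p$, so
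\begin{equation}\label{eq:Rmom}
\E R^p=1,\qquad \E R^{-p}=\frac{n}{n-p}\quad\text{for }n>p.
\end{equation}

\subsection{Main Results}\label{ssec:main}

\subsubsection{$\ell^p$ constraint model}
The following two theorems are the free energy formula and the phase transition theorem of~\cite[Section~1.4.1]{DK24}.

\begin{thm}[Dey--Kim]\label{thm:free}
For $p\in[2,\infty)$ and $\gb\ge0$,
\begin{align*}
\lim_{n\to\infty}\frac1n\log\cZ_{n,p}(\gb)
&=\sup_{z,w\ge0}\Bigl\{\psi_p\Bigl(\frac{\sqrt\gb\,zw}{(1+z^p)^{1/p}}\Bigr)-\frac1p\log(1+z^p)-\frac{p-2}{2p}w^{2p/(p-2)}\Bigr\}\\
&=\sup_{0\le u<1,\ w\ge0}\Bigl\{\psi_p(\sqrt\gb\,uw)+\frac1p\log(1-u^p)-\frac{p-2}{2p}w^{2p/(p-2)}\Bigr\}.
\end{align*}
For $p=2$, the term $\frac{p-2}{2p}w^{2p/(p-2)}$ is read as its limit as $p\downarrow2$, which is $0$ for $w\le1$ and $+\infty$ for $w>1$.
\end{thm}

\begin{thm}[Dey--Kim]\label{thm:main}
Let $p\in[2,\infty)$. The following hold under $\mu_{n,\gb,p}$ as $n\to\infty$.
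\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\gb<\gb_c$, then $\sqrt n\,m\Rightarrow\N(0,(\gb_c-\gb)^{-1})$. Moreover $\cZ_{n,p}(\gb)$ is bounded in $n$, and $\frac1n\log\cZ_{n,p}(\gb)\to0$.
\item If $\gb=\gb_c$, then $n^{1/4}m\Rightarrow A^{-1/4}Z_4$, where $A:=\gb_c^2\bigl(\frac2p+\frac{\kappa_p}6\bigr)$ and $\kappa_p\ge0$.
\item If $\gb>\gb_c$, then $\lim_n\frac1n\log\cZ_{n,p}(\gb)>0$. The equation
\begin{equation}\label{eq:wstar}
\psi_p'\Bigl(\frac{\sqrt\gb\,w}{(1+w^2)^{1/p}}\Bigr)=\frac{w(1+w^2)^{1/p}}{\sqrt\gb}
\end{equation}
has exactly one positive solution $w_*$, and the law of $m$ converges weakly to $\frac12(\delta_{m_*}+\delta_{-m_*})$, where $m_*:=w_*/\sqrt\gb$.
\end{enumerate}
\end{thm}

\subsubsection{Mixture representation}
Both theorems will be deduced from a comparison with a mixture of product measures. Let $\gb>0$. For $y\in\dR$, define a probability density on $\dR$ by
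\begin{equation}\label{eq:fy}
f_y(x):=\exp\Bigl(\gb yx-\gb y^2\Bigl(\frac12+\frac{|x|^p-1}{p}\Bigr)-G(y)\Bigr)\rho_p(x),
\end{equation}
where $G(y)$ is fixed by normalization. Put $b=b(y):=1+\gb y^2$ and $\theta=\theta(y):=\gb y\,b^{-1/p}$. Rescaling $x$ by $b^{1/p}$ gives
\begin{equation}\label{eq:G}
G(y)=\psi_p(\theta)-\frac1p\log b-\frac{p-2}{2p}(b-1).
\end{equation}
Thus $G$ is smooth and even, and $G(0)=0$.

\begin{thm}[Mixture representation]\label{thm:mix}
Let $n\ge2p$. Then $I_n:=\sqrt{\gb n/2\pi}\int_\dR e^{nG(y)}dy$ is finite. Let $Y_n$ have density proportional to $e^{nG}$ and, given $Y_n=y$, let $\wt X_1,\dots,\wt X_n$ be i.i.d.\ with density $f_y$. Let $\wt\mu_n$ be the law of $\wt{\bm X}/\norms{\wt{\bm X}}_{n,p}$. Then
\begin{equation}\label{eq:mix}
e^{\gb H_n(\mvgs)}\,d_{n,p}\mvgs=I_n\,e^{V_n(\mvgs)}\,d\wt\mu_n(\mvgs)
\end{equation}
for a function $V_n$ on $S_{n,p}$ that satisfies
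\begin{equation}\label{eq:V}
-\frac2n\le V_n+\frac{\gb q}2\le2\gb m^2.
\end{equation}
In particular, $|V_n|\le2\gb+1$.
\end{thm}

\subsection{Heuristics behind the proof}\label{ssec:heur}

In the coordinates~\eqref{eq:polar}, the main part of $H_n$ is $(\sum_iX_i)^2/(2nR^2)$. The denominator $R^2=(R^p)^{2/p}$ is a concave function of the additive quantity $R^p$. Its tangent line at $R^p=1$ is
\begin{equation}\label{eq:D}
D:=1+\frac2p(R^p-1)\ge R^2.
\end{equation}
If $D$ replaces $R^2$, the classical Gaussian integral produces an exponent that is linear in $\sum_iX_i$ and $\sum_i|X_i|^p$, and the spins decouple. The replacement lowers the energy by $\frac12nm^2(1-R^2/D)$. Since $R-1$ is of order $n^{-1/2}$ and the tangent is exact to first order, this loss is of order $m^2$. The radius is independent of the direction, so the estimate applies equally to every $\mvgs$, however unlikely. Section~\ref{sec:mixproof} turns this into the bound~\eqref{eq:V}.

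\subsection{Related Literature}\label{ssec:lit}

The closest work is~\cite{DK24}, which contains the only earlier proof of Theorem~\ref{thm:main} for $p>2$ that we know. It already represents the spins as conditionally i.i.d., given two hidden variables. Our densities $f_y$ form a curve in that two-parameter family. The monotonicity in Lemma~\ref{lem:psi} and the integration by parts in Lemma~\ref{lem:G} also appear there, the former with a power series proof. We prove everything that we use.

The combination of a Gaussian integral and Laplace's method for general spin distributions is that of Ellis and Newman~\cite{EN78}; for the mixture point of view see~\cite{Pap89}. When $p=2$ we have $D=R^2$, and our Gaussian integral is the familiar method of mixtures for self-normalized sums~\cite{PLS09}. Gorny and Varadhan~\cite{GV15} used the Hubbard--Stratonovich transform to shorten the analysis of the critical $\ell^2$ self-normalized model of Cerf and Gorny~\cite{CG16}. Linearizing an $\ell^p$ norm by tangent lines, or equivalently by Young's inequality, is a device from Shao's work on self-normalized large deviations~\cite{Shao97}, where one optimizes over the point of tangency. What we add is that a single tangent suffices, with the bounded error~\eqref{eq:V}.

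The monotonicity in Lemma~\ref{lem:psi} is also a consequence of the Griffiths--Hurst--Sherman inequality of Ellis, Monroe and Newman~\cite{EMN76}. We derive it in a few lines from the Stein kernel of $\rho_p$. This kernel is a standard object; see~\cite{Stein86} and, for $\rho_p$, \cite{RS26}.

\subsection{Notation}

The symbol $\Rightarrow$ denotes convergence in distribution. Limits are taken as $n\to\infty$ unless stated otherwise. Implied constants may depend on $p$ and $\gb$.

\subsection{Organization}

Section~\ref{sec:aux} studies the function $G$ and the mixture. Section~\ref{sec:proofs} proves Theorems~\ref{thm:free} and~\ref{thm:main}. Section~\ref{sec:mixproof} proves Theorem~\ref{thm:mix} and uses nothing from Sections~\ref{sec:aux} and~\ref{sec:proofs}. Section~\ref{sec:disc} collects some remarks.

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{Cumulant generating function}

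Put $h(t):=\psi_p'(t)/t$, with $h(0):=1/\gb_c$. The second and fourth cumulants of $Z_p$ are $1/\gb_c$ and $-\kappa_p/\gb_c^2$, and the odd ones vanish. Hence
\begin{equation}\label{eq:hexp}
h(t)=\frac1{\gb_c}\Bigl(1-\frac{\kappa_p}{6\gb_c}t^2+O(t^4)\Bigr)\quad\text{as }t\to0.
\end{equation}

\begin{lem}\label{lem:psi}
The function $h$ is positive and nonincreasing on $[0,\infty)$. In particular, $\kappa_p\ge0$.
\end{lem}

\begin{proof}
Consider the Stein kernel
\[
\tau(x):=\frac1{\rho_p(x)}\int_{|x|}^\infty u\rho_p(u)\,du=\int_0^\infty(|x|^p+ps)^{2/p-1}e^{-s}\,ds,
\]
where we substituted $u^p=|x|^p+ps$. It is a positive, bounded, nonincreasing function of $|x|$, because $p\ge2$. Since $(\tau\rho_p)'(x)=-x\rho_p(x)$, integration by parts gives $\E[Z_pe^{tZ_p}]=t\,\E[\tau(Z_p)e^{tZ_p}]$. By symmetry,
\[
h(t)=\frac{\E[\tau(Z_p)\cosh(tZ_p)]}{\E\cosh(tZ_p)}>0,\qquad\text{and so}\qquad
h'(t)=\cov\bigl(\tau(\xi),\,\xi\tanh(t\xi)\bigr),
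\]
where $\xi$ has density proportional to $\cosh(tx)\rho_p(x)$. For $t\ge0$, the first entry of the covariance is nonincreasing in $|\xi|$ and the second is nondecreasing in $|\xi|$. Thus $h'(t)\le0$, and~\eqref{eq:hexp} then gives $\kappa_p\ge0$.
\end{proof}

Let $M(y)$ be the mean of $f_y$. The rescaling that gave~\eqref{eq:G} also gives
\begin{equation}\label{eq:M}
M(y)=b^{-1/p}\psi_p'(\theta)=y\,r(y),\qquad r(y):=\gb\,b^{-2/p}h(\theta).
\end{equation}
On $[0,\infty)$, both $b$ and $\theta=\bigl(\gb(1-1/b)b^{1-2/p}\bigr)^{1/2}$ increase with $y$. By Lemma~\ref{lem:psi}, $r$ therefore decreases strictly from $r(0)=\gb/\gb_c$ to $0$. Define $y_*:=0$ if $\gb\le\gb_c$, and let $y_*$ be the unique positive solution of $r(y)=1$ if $\gb>\gb_c$.

\begin{lem}\label{lem:G}
The function $G$ is strictly increasing on $[0,y_*]$ and strictly decreasing on $[y_*,\infty)$. The density $f_{\pm y_*}$ has mean $\pm y_*$ and $p$-th absolute moment $1$. As $y\to0$,
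\begin{equation}\label{eq:Gexp}
G(y)=\begin{cases}
-\frac12\gb(1-\gb/\gb_c)y^2+O(y^4)&\text{if }\gb<\gb_c,\\[2pt]
-\frac14Ay^4+O(y^6)&\text{if }\gb=\gb_c.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The identity $\int(xf_y(x))'dx=0$ reads $1+\gb yM(y)=b\int|x|^pf_y(x)\,dx$, that is,
\[
\int(|x|^p-1)f_y(x)\,dx=\frac{\gb y\,(M(y)-y)}{b}.
\]
As $M(\pm y_*)=\pm y_*$, this proves the claim about moments. Differentiating $\int f_y=1$ in $y$ and using the same identity, we get
\[
G'(y)=\gb\int\Bigl(x-y-\frac{2y}p(|x|^p-1)\Bigr)f_y(x)\,dx
=\gb y\,\bigl(r(y)-1\bigr)\Bigl(1-\frac{2\gb y^2}{pb}\Bigr).
\]
The last factor is positive, so $G'(y)$ has the sign of $r(y)-1$ for $y>0$. This proves the monotonicity. Finally, \eqref{eq:hexp} and~\eqref{eq:M} yield
\[
r(y)=\frac\gb{\gb_c}\Bigl(1-\Bigl(\frac{2\gb}p+\frac{\kappa_p\gb^2}{6\gb_c}\Bigr)y^2+O(y^4)\Bigr).
\]
Inserting this in the formula for $G'$ and integrating gives~\eqref{eq:Gexp}.
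\end{proof}

\subsection{Typical configuration}

We now describe the variables $Y_n$ and $\wt X_i$ of Theorem~\ref{thm:mix}. The first lemma is Laplace's method.

\begin{lem}\label{lem:laplace}
We have $\frac1n\log I_n\to G(y_*)$, and $|Y_n|\to y_*$ in probability. If $\gb\le\gb_c$, set
\[
(k,a):=\bigl(2,\gb(1-\gb/\gb_c)\bigr)\ \text{ for }\gb<\gb_c,\qquad (k,a):=(4,A)\ \text{ for }\gb=\gb_c.
\]
Then $n^{1/k}Y_n\Rightarrow a^{-1/k}Z_k$ and $n^{1/k}\int e^{nG}\to a^{-1/k}/c_k$.
\end{lem}

\begin{proof}
Let $n_0:=\lceil2p\rceil$, so that $\int e^{n_0G}<\infty$ by Theorem~\ref{thm:mix}. Fix $\delta>0$. By Lemma~\ref{lem:G}, there is $\eta>0$ such that $G\le G(y_*)-\eta$ outside $B:=\{y:||y|-y_*|<\delta\}$. Thus, for $n\ge n_0$,
\begin{equation}\label{eq:tail}
\int_{B^c}e^{nG}\le e^{(n-n_0)(G(y_*)-\eta)}\int_\dR e^{n_0G}.
\end{equation}
On the other hand, $\frac1n\log\int_Be^{nG}\to G(y_*)$, since $G$ is continuous and maximal at $y_*$. The first two claims follow.

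If $\gb\le\gb_c$, then $y_*=0$, and~\eqref{eq:Gexp} gives $nG(n^{-1/k}s)\to-as^k/k$ for every $s$. Choose $\delta$ so small that $G(y)\le-ay^k/(2k)$ on $B$. By dominated convergence on $B$, and~\eqref{eq:tail} on $B^c$,
\[
n^{1/k}\int_\dR\phi(n^{1/k}y)\,e^{nG(y)}\,dy\to\int_\dR\phi(s)\,e^{-as^k/k}\,ds
\]
for every bounded continuous $\phi$. This proves the remaining claims.
\end{proof}

Put $\wt R:=\norms{\wt{\bm X}}_{n,p}$ and $\zeta_n:=n^{-1/2}\sum_i(\wt X_i-M(Y_n))$. Under $\wt\mu_n$, the variables $m$ and $q$ are realized as
\begin{equation}\label{eq:mq}
m=\frac{r(Y_n)Y_n+n^{-1/2}\zeta_n}{\wt R},\qquad q=\frac1{n\wt R^2}\sum_{i=1}^n\wt X_i^2.
\end{equation}

\begin{lem}\label{lem:typical}
Under $\wt\mu_n$, we have $\wt R\to1$ and $|m|\to y_*$ in probability. If $\gb\le\gb_c$, then also
\[
q\to1/\gb_c\quad\text{and}\quad\E\bigl[e^{it\zeta_n}\mid Y_n\bigr]\to e^{-t^2/(2\gb_c)}\qquad\text{in probability, for each }t\in\dR.
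\]
\end{lem}

\begin{proof}
All moments of $f_y$ are continuous in $y$, hence locally bounded, and $|Y_n|\to y_*$ in probability. Chebyshev's inequality, applied conditionally on $Y_n$, therefore shows that
\[
\frac1n\sum_{i=1}^ng(\wt X_i)-\int gf_{Y_n}\to0\quad\text{in probability, for }g(x)=x,\ x^2,\ |x|^p.
\]
With Lemma~\ref{lem:G} and $f_0=\rho_p$, this gives the limits of $\wt R$, $|m|$ and $q$. If $v(y)$ is the variance of $f_y$, then Taylor's formula gives
\[
\E\bigl[e^{it\zeta_n}\mid Y_n=y\bigr]=\Bigl(1-\frac{t^2v(y)}{2n}+O(n^{-3/2})\Bigr)^n
\]
for fixed $t$, uniformly in $|y|\le1$. For $\gb\le\gb_c$ we have $Y_n\to0$ in probability, and $v(0)=1/\gb_c$. The last claim follows.
\end{proof}

\section{Proofs for the $\ell^p$ constraint Curie--Weiss model}\label{sec:proofs}

By~\eqref{eq:mix},
\begin{equation}\label{eq:RN}
\cZ_{n,p}(\gb)=I_n\int e^{V_n}d\wt\mu_n,\qquad
\frac{d\mu_{n,\gb,p}}{d\wt\mu_n}=\frac{e^{V_n}}{\int e^{V_n}d\wt\mu_n}\le e^{4\gb+2}.
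\end{equation}
Since $V_n$ is uniformly bounded, Lemma~\ref{lem:laplace} gives, for every $\gb>0$,
\begin{equation}\label{eq:free}
\lim_{n\to\infty}\frac1n\log\cZ_{n,p}(\gb)=G(y_*)=\max_{y\ge0}G(y).
\end{equation}
If $\gb\le\gb_c$, then~\eqref{eq:V} and Lemma~\ref{lem:typical} show that $V_n\to-\gb/(2\gb_c)$ in $\wt\mu_n$-probability. By bounded convergence in~\eqref{eq:RN},
\begin{equation}\label{eq:TV}
\norms{\mu_{n,\gb,p}-\wt\mu_n}_{\mathrm{TV}}\to0\quad\text{and}\quad
\frac{\cZ_{n,p}(\gb)}{I_n}\to e^{-\gb/(2\gb_c)}\qquad\text{for }\gb\le\gb_c.
\end{equation}
So the limit laws in parts (a) and (b) of Theorem~\ref{thm:main} may be computed under $\wt\mu_n$.

\subsection{Proof of Theorem~\ref{thm:main} (a)}

By~\eqref{eq:mq},
\[
\sqrt n\,m=\wt R^{-1}\bigl(r(Y_n)\sqrt n\,Y_n+\zeta_n\bigr),
\]
where $\wt R\to1$ and $r(Y_n)\to\gb/\gb_c$ in probability. By Lemmas~\ref{lem:laplace} and~\ref{lem:typical}, the pair $(\sqrt n\,Y_n,\zeta_n)$ converges in distribution to a pair of independent centered Gaussians with variances $1/(\gb(1-\gb/\gb_c))$ and $1/\gb_c$. Hence $\sqrt n\,m$ has a centered Gaussian limit with variance
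\[
\frac{\gb^2}{\gb_c^2}\cdot\frac1{\gb(1-\gb/\gb_c)}+\frac1{\gb_c}=\frac1{\gb_c-\gb}.
\]
Since $c_2=(2\pi)^{-1/2}$, Lemma~\ref{lem:laplace} also gives $I_n\to(1-\gb/\gb_c)^{-1/2}$. By~\eqref{eq:TV}, $\cZ_{n,p}(\gb)$ converges to a finite positive limit, which proves the claims about the partition function.\qed

\subsection{Proof of Theorem~\ref{thm:main} (b)}

By~\eqref{eq:mq},
\[
n^{1/4}m=\wt R^{-1}\bigl(r(Y_n)\,n^{1/4}Y_n+n^{-1/4}\zeta_n\bigr).
\]
Now $\wt R\to1$, $r(Y_n)\to1$ and $n^{-1/4}\zeta_n\to0$ in probability, while $n^{1/4}Y_n\Rightarrow A^{-1/4}Z_4$ by Lemma~\ref{lem:laplace}. The inequality $\kappa_p\ge0$ is part of Lemma~\ref{lem:psi}.\qed

\subsection{Proof of Theorem~\ref{thm:main} (c)}

Here $y_*>0$, so the limit in~\eqref{eq:free} is $G(y_*)>G(0)=0$. By~\eqref{eq:M}, the substitution $w=\sqrt\gb\,y$ turns~\eqref{eq:wstar} into $M(y)=y$. Thus~\eqref{eq:wstar} has a unique positive solution, and $m_*=y_*$. Lemma~\ref{lem:typical} shows that $|m|\to m_*$ in probability under $\wt\mu_n$, and the bound in~\eqref{eq:RN} transfers this to $\mu_{n,\gb,p}$. The two signs are equally likely because $\mu_{n,\gb,p}$ is invariant under $\mvgs\mapsto-\mvgs$.\qed

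\subsection{Proof of Theorem~\ref{thm:free}}

For $\gb=0$ all three expressions vanish, so let $\gb>0$. The two suprema agree through the substitution $u=z(1+z^p)^{-1/p}$. Let $\Phi(u,w)$ be the function in the second one. By~\eqref{eq:free}, we must show that $\sup\Phi=\max_{y\ge0}G(y)$. For $y\ge0$ put
\[
u_y:=(1-1/b)^{1/p},\qquad w_y:=(b-1)^{(p-2)/(2p)},
\]
with $w_y:=1$ if $p=2$. Then $\sqrt\gb\,u_yw_y=\theta(y)$, and $\Phi(u_y,w_y)=G(y)$ by~\eqref{eq:G}. Hence $\sup\Phi\ge\max G$.

If $p=2$, then $w=1$ is optimal for each $u$, and $u_y$ runs over $[0,1)$, so equality holds. Let $p>2$. If $uw=0$, then $\Phi(u,w)\le0=G(0)$. Otherwise, since $\theta$ maps $(0,\infty)$ onto itself, we can write $(u,w)=(u_ye^s,w_ye^{-s})$ with $y>0$ and $s\in\dR$. The function $s\mapsto\Phi(u_ye^s,w_ye^{-s})$ is concave, as its first term is constant and the other two are concave. Its derivative at $s=0$ is
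\[
-\frac{u_y^p}{1-u_y^p}+w_y^{2p/(p-2)}=-(b-1)+(b-1)=0.
\]
Therefore $\Phi(u,w)\le\Phi(u_y,w_y)=G(y)$.\qed

\section{Proof of the mixture representation}\label{sec:mixproof}

We prove Theorem~\ref{thm:mix}. Let $\bm X=R\mvgs$ be as in~\eqref{eq:polar}, let $m=m(\mvgs)$, and recall from~\eqref{eq:D} that $D=1+\frac2p(R^p-1)\ge R^2$. Since $\sum_iX_i=nmR$ and $\sum_i|X_i|^p=nR^p$, the definition~\eqref{eq:fy} gives
\[
e^{nG(y)}\prod_{i=1}^n\frac{f_y(X_i)}{\rho_p(X_i)}=\exp\Bigl(\gb n\Bigl(ymR-\frac{y^2D}2\Bigr)\Bigr).
\]
The right side is Gaussian in $y$. This is the classical Hubbard--Stratonovich transform:
\[
\sqrt{\frac{\gb n}{2\pi}}\int_\dR\exp\Bigl(\gb n\Bigl(ymR-\frac{y^2D}2\Bigr)\Bigr)dy
=D^{-1/2}\exp\Bigl(\frac{\gb nm^2}2\cdot\frac{R^2}D\Bigr).
\]
Multiply by $\phi(\mvgs)$, for a measurable $\phi\ge0$, and take expectations. By Tonelli's theorem and the independence of $R$ and $\mvgs$,
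\begin{equation}\label{eq:key}
\sqrt{\frac{\gb n}{2\pi}}\int_\dR e^{nG(y)}\int_{\dR^n}\phi\Bigl(\frac{\bm x}{\norms{\bm x}_{n,p}}\Bigr)\prod_{i=1}^nf_y(x_i)\,d\bm x\,dy
=\int_{S_{n,p}}\phi\;e^{\gb nm^2/2}\,W_n(m)\,d_{n,p}\mvgs,
\end{equation}
where, for $s\in\dR$,
\[
W_n(s):=\E\Bigl[D^{-1/2}\exp\Bigl(-\frac{\gb ns^2}2\Bigl(1-\frac{R^2}D\Bigr)\Bigr)\Bigr].
\]
We claim that
\begin{equation}\label{eq:W}
-2\gb s^2\le\log W_n(s)\le\frac2n.
\end{equation}
By Jensen's inequality, \eqref{eq:Rmom} and $n\ge2p$,
\[
\E\log D\le\log\E D=0,\qquad
\E\log R^{-1}\le\log\E R^{-1}\le\frac1p\log\frac n{n-p}\le\frac1{n-p}\le\frac2n.
\]
Since $D\ge R^2$, we have $W_n(s)\le\E R^{-1}$, which is the upper bound in~\eqref{eq:W}. For the lower bound, note that
\[
\E\Bigl[1-\frac{R^2}D\Bigr]\le\E\log\frac D{R^2}=\E\log D+2\,\E\log R^{-1}\le\frac4n.
\]
One more application of Jensen's inequality gives
\[
\log W_n(s)\ge-\frac12\,\E\log D-\frac{\gb ns^2}2\,\E\Bigl[1-\frac{R^2}D\Bigr]\ge-2\gb s^2.
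\]
This proves~\eqref{eq:W}.

Taking $\phi=1$ in~\eqref{eq:key} now shows that $I_n<\infty$, and for general $\phi$ the left side of~\eqref{eq:key} equals $I_n\int\phi\,d\wt\mu_n$. As $H_n=nm^2/2-q/2$, the identity~\eqref{eq:mix} holds with
\[
V_n:=-\frac{\gb q}2-\log W_n(m),
\]
and~\eqref{eq:V} is a restatement of~\eqref{eq:W}. The bound $|V_n|\le2\gb+1$ follows from $m^2\le q\le1$.\qed

\section{Discussions and Further Questions}\label{sec:disc}

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item The proof also gives the exact asymptotics of the partition function for $\gb\le\gb_c$. By~\eqref{eq:TV} and Lemma~\ref{lem:laplace},
\[
\cZ_{n,p}(\gb)\to\frac{e^{-\gb/(2\gb_c)}}{\sqrt{1-\gb/\gb_c}}\quad\text{for }\gb<\gb_c,\qquad
\frac{\cZ_{n,p}(\gb_c)}{n^{1/4}}\to\sqrt{\frac{\gb_c}{2\pi e}}\cdot\frac1{c_4A^{1/4}}.
\]
\item The paper~\cite{DK24} contains further results, on $p<2$, on general spin distributions, and on the generalized transform itself. We have not addressed these. Our argument uses the independence of $R$ and $\mvgs$, which is special to $\rho_p$. For $1<p<2$ the inequality~\eqref{eq:D} and the monotonicity of $\tau$ are both reversed, and $D$ can be negative. It would be interesting to know whether a comparison like Theorem~\ref{thm:mix} holds in that range.
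\end{enumerate}

\end{document}
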